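\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\bC{\mathbf{\overline{C}}}
\def\Ima{\mathrm{Im}\,}
\def\Rea{\mathrm{Re}\,}
\begin{document}
\title{A short proof of a theorem of Eremenko and Yuditskii
on zeros of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko and Yuditskii proved that the largest upper density of zeros
of an entire function of exponential type with indicator diagram in
$[-i\sigma,i\sigma]$ equals $c\sigma$, where $c\approx 1.508879$.
We obtain the estimate from one application of Jensen's formula.
Then we use Bessel functions to show that equality holds for a generic
function of this class.
\end{abstract}

For $\sigma>0$, let $E_\sigma$ be the set of entire functions $f$
of exponential type such that
$$\limsup_{r\to+\infty}r^{-1}\log|f(re^{i\theta})|
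\leq\sigma|\sin\theta|\quad\mbox{for all real }\theta.$$
For $f\not\equiv0$ we write $n(r)=n(r,f)$ for the number of zeros
in $|z|\leq r$, with multiplicities, and we call
$$D=\limsup_{r\to\infty}n(r)/r$$
their {\em upper density}.

When $f$ is bounded on the real line, or more generally when
$\log^+|f(x)|/(1+x^2)$ is integrable, Levinson's theorem \cite{L}
gives $D\leq2\sigma/\pi$. Without such an assumption this inequality
can fail \cite{EN}, and Jensen's formula in a disc gives only
$D\leq 2e\sigma/\pi$. The sharp bound was found in \cite{EY}.
\vspace{.1in}

\noindent
{\bf Theorem} (Eremenko and Yuditskii). {\em Let $c\approx1.508879$ be
the only positive root of
\begin{equation}\label{eq}
\log(\sqrt{c^2+1}+c)=\sqrt{1+c^{-2}}.
\end{equation}
Then $D\leq c\sigma$ for all $f\in E_\sigma$, $f\not\equiv0$,
and each class $E_\sigma$ contains functions with $D=c\sigma$.}
\vspace{.1in}

The argument in \cite{EY} passes to a subharmonic limit of $f$,
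moves its Riesz measure to the real line with the help of a subharmonic
version of Levinson's theorem, and solves an extremal problem for
conformal maps. For the examples it refers to a construction
in \cite{EN} which rests on Azarin's theory of limit sets.

The proof below needs none of these steps. The estimate is Jensen's
formula in the plane slit along two real rays. The examples come from
an explicit sequence in $E_\sigma$ which tends to $1$ and whose members
have many zeros. Besides Jensen's formula, we use only the classical
theorems of P\'olya, Phragm\'en--Lindel\"of, Runge, Hurwitz and Baire,
and Stirling's formula.

Both the slits and the sequence were suggested by the extremal
subharmonic function of \cite{EY}, whose Riesz measure consists of
two atoms and a part spread over two real rays.
Counting zeros by means of the Green function of a suitable domain is
a standard device; for general comparison theorems of this kind see,
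for example, Khabibullin \cite{Kh}. The topology that we use
on $E_\sigma$ is also standard, and so is the density of polynomials
in it; see Beise \cite[proof of Theorem 2]{B}, where the latter is
derived from Runge's theorem in the same way as here.
\vspace{.1in}

{\em Proof.} Replacing $f(z)$ by $f(z/\sigma)$, we may take $\sigma=1$.
The substitution $c=\sinh s$ turns (\ref{eq}) into $s\tanh s=1$.
As $s\tanh s$ increases from $0$ to $\infty$ for $s>0$, there is exactly
one positive root $s$, and
\begin{equation}\label{c}
c=\sinh s=\frac{\cosh s}{s}.
\end{equation}

Let $\gamma_\epsilon$ be the closed curve formed by the points at
distance $\epsilon>0$ from $[-1,1]$. P\'olya's theorem
\cite[Ch.~I, \S20]{L} says that for each $f\in E_1$ there is a function
$F$, analytic in $\bC\backslash[-1,1]$, such that
$$f(z)=\int_{\gamma_\epsilon}F(\zeta)e^{-i\zeta z}d\zeta
\quad\mbox{for every }\epsilon>0.$$
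Since $|e^{-i\zeta z}|\leq e^{|\Ima z|+\epsilon|z|}$ for
$\zeta\in\gamma_\epsilon$, this gives
\begin{equation}\label{norm}
\|f\|_\epsilon:=\sup_{z\in\C}|f(z)|e^{-|\Ima z|-\epsilon|z|}
\leq\int_{\gamma_\epsilon}|F(\zeta)||d\zeta|<\infty.
\end{equation}
Conversely, an entire function for which all these norms are finite
evidently belongs to $E_1$.
\vspace{.1in}

We begin with the estimate. The function $\psi(w)=2w/(1+w^2)$ maps
the unit disc conformally onto
$$\Omega=\C\backslash\{x\in\R:|x|\geq1\}.$$
For $0<\rho<1$ we have
$$\Ima\psi(\rho e^{i\theta})=
\frac{2\rho(1-\rho^2)\sin\theta}{(1-\rho^2)^2+4\rho^2\cos^2\theta},$$
and the change of variable $u=2\rho\cos\theta/(1-\rho^2)$ on
$0\leq\theta\leq\pi$ shows that
\begin{equation}\label{mean}
\frac{1}{2\pi}\int_{-\pi}^{\pi}|\Ima\psi(\rho e^{i\theta})|d\theta
\leq\frac1\pi\int_{-\infty}^{\infty}\frac{du}{1+u^2}=1.
\end{equation}

Let $f\in E_1$, $f\not\equiv0$. After division by a monomial we may
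suppose that $f(0)=1$. For $r>0$, consider in the unit disc the function
$$g(w)=f(R\psi(w)),\quad\mbox{where}\quad R=r\cosh s.$$
A zero $z$ of $f$ with $|z|\leq r$ has the form $z=R\psi(w)$ with
$|w|<1$, and
$$\frac{2|w|}{1+|w|^2}\leq|\psi(w)|\leq\frac1{\cosh s}
=\frac{2e^{-s}}{1+e^{-2s}}.$$
So $g$ has at least $n(r)$ zeros in $|w|\leq e^{-s}$, and $g(0)=1$.
For $e^{-s}<\rho<1$, Jensen's formula together with (\ref{norm}) and
(\ref{mean}) yields
$$n(r)(s+\log\rho)\leq
\frac1{2\pi}\int_{-\pi}^{\pi}\log|g(\rho e^{i\theta})|d\theta
\leq\log\|f\|_\epsilon+R+\epsilon R\max_{|w|=\rho}|\psi(w)|.$$
Divide by $r$ and let $r\to\infty$, then $\epsilon\to0$, and then
$\rho\to1$. The result is $Ds\leq\cosh s$, which by (\ref{c})
means that $D\leq c$.
\vspace{.1in}

We turn to the case of equality. Fix $t\in(0,s)$. For a positive
integer $m$, put $r=2m/\sinh t$, and let $I$ be the modified Bessel
function of order $2m$:
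$$I(w)=\sum_{k=0}^\infty\frac{(w/2)^{2k+2m}}{k!\,(k+2m)!}
=\frac1{2\pi}\int_{-\pi}^{\pi}e^{w\cos\theta}e^{-2im\theta}d\theta.$$
(To see that the two expressions agree, multiply the exponential series
for $\exp(we^{i\theta}/2)$ and $\exp(we^{-i\theta}/2)$.)
The integral shows that
\begin{equation}\label{I}
|I(w)|\leq e^{|\Rea w|}.
\end{equation}
In the series for $I(r)$, keep only the term with
$k=\lfloor re^{-t}/2\rfloor$. Then $k+2m=re^t/2+O(1)$, and Stirling's
formula gives, as $m\to\infty$,
\begin{align*}
\log I(r)&\geq\frac r2e^{-t}(1+t)+\frac r2e^{t}(1-t)-O(\log r)\\
&=r(\cosh t-t\sinh t)-O(\log r).
\end{align*}
Since $t\tanh t<1$, we have $I(r)\geq1$ for all large $m$.
For such $m$ we define
$$B_m(z)=\frac{I(\sqrt{r^2-z^2})}{I(r)}
=\sum_{k=m}^\infty p_k\left(1-\frac{z^2}{r^2}\right)^k,
\quad\mbox{where}\quad p_k>0,\quad\sum p_k=1.$$
This entire function has zeros of multiplicity $m$ at $r$ and at $-r$,
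so
\begin{equation}\label{zeros}
n(r,B_m)\geq2m=r\sinh t.
\end{equation}
We claim that
\begin{equation}\label{B}
|B_m(z)|\leq e^{|\Ima z|}\quad\mbox{in }\C,\quad\mbox{and}\quad
B_m\to1\quad\mbox{locally uniformly.}
\end{equation}
Indeed, $|B_m|\leq1$ on $[-r,r]$ by the series, and on the rest of the
real line by (\ref{I}), because there the square root is purely
imaginary. Also $|B_m(z)|\leq e^{r+|z|}$ by (\ref{I}).
By the Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{Boas},
an entire function of exponential type at most $1$ which is bounded
by $1$ on $\R$ is bounded by $e^{|\Ima z|}$ in $\C$.
This is the first assertion. For the second, let
$\lambda=|z|^2/r^2\leq1$. By the binomial formula,
$|(1-z^2/r^2)^k-1|\leq e^{k\lambda}-1$, so the concavity of $x^\lambda$
and (\ref{I}) give
$$1+|B_m(z)-1|\leq\sum p_ke^{k\lambda}
\leq\Bigl(\sum p_ke^k\Bigr)^\lambda
=\left(\frac{I(r\sqrt e)}{I(r)}\right)^\lambda
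\leq e^{2|z|^2/r}.$$
As $r\to\infty$ with $m$, the claim follows.
\vspace{.1in}

The norms $\|\cdot\|_{1/j}$, $j=1,2,\ldots,$ make $E_1$ a complete
metrizable space, in which convergence implies locally uniform
convergence. Polynomials are dense in this space. To see this, take
$f\in E_1$ and its function $F$. Then $F(1/u)$ is analytic in the
simply connected region $\Omega$, so by Runge's theorem there are
polynomials $q_n$ such that $q_n(1/\zeta)\to F(\zeta)$ uniformly on each
$\gamma_\epsilon$. By the residue theorem, the integrals
$\int_{\gamma_\epsilon}q_n(1/\zeta)e^{-i\zeta z}d\zeta$ are polynomials
in $z$, independent of $\epsilon$. They tend to $f$ in $E_1$ by the
inequality in (\ref{norm}), applied to the differences.

For $j=1,2,\ldots$ consider the sets
$$U_j=\{f\in E_1:\ f\not\equiv0,\ \ n(r,f)>(c-1/j)r
\ \mbox{ for some } r>j\}.$$
Each $U_j$ is open. Indeed, if $n(r,f)>(c-1/j)r$, choose $r'>r$ with
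$n(r,f)>(c-1/j)r'$. By Hurwitz's theorem, $n(r',\tilde f)\geq n(r,f)$
for all $\tilde f$ sufficiently close to $f$.

Each $U_j$ is also dense. Choose $t\in(0,s)$ with $\sinh t>c-1/j$,
and let $P\not\equiv0$ be a polynomial. By (\ref{zeros}) and (\ref{B}),
$PB_m\in U_j$ for large $m$. By (\ref{B}), the quantity
$$|P(z)|\,|B_m(z)-1|\,e^{-|\Ima z|-\epsilon|z|}$$
tends to $0$ locally uniformly as $m\to\infty$, and it is majorized by
$2|P(z)|e^{-\epsilon|z|}$, which tends to $0$ as $z\to\infty$.
Hence $PB_m\to P$ in $E_1$. Thus the closure of $U_j$ contains all
non-zero polynomials, and so it is the whole of $E_1$.

By Baire's theorem, the intersection of the $U_j$ is dense in $E_1$.
Every function in this intersection has $D\geq c$, and therefore $D=c$.
\hfill$\Box$
\vspace{.1in}

{\em Remark.} The proof gives somewhat more than the existence of
extremal functions: the equality $D=c\sigma$ holds on a dense
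$G_\delta$ subset of $E_\sigma$.

\begin{thebibliography}{9}
\bibitem{B} H.-P. Beise, Growth of frequently Birkhoff-universal
functions of exponential type on rays, arXiv:1201.4075.
\bibitem{Boas} R. P. Boas, Entire Functions, Academic Press,
New York, 1954.
\bibitem{EN} A. Eremenko and D. Novikov, Oscillation of Fourier
integrals with a spectral gap, J. Math. Pures Appl. 83 (2004), 313--365;
arXiv:math/0301060.
\bibitem{EY} A. Eremenko and P. Yuditskii, An extremal problem for a
class of entire functions, C. R. Acad. Sci. Paris, Ser. I 346 (2008),
825--828; arXiv:0807.2054.
\bibitem{Kh} B. N. Khabibullin, A uniqueness theorem for subharmonic
functions of finite order, Math. USSR-Sb. 73 (1992), 195--210.
\bibitem{L} B. Ya. Levin, Distribution of Zeros of Entire Functions,
revised edition, Amer. Math. Soc., Providence, RI, 1980.
\end{thebibliography}

\end{document}
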